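\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,hyperref,amsmath,amssymb,enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\Cr}{\operatorname{cr}}
\newcommand{\ncr}{\widetilde{\operatorname{cr}}}
\newcommand{\D}{\mathcal{D}}

\title{A Quantitative Restriction on Crossing Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Cr_h(G)$ be the crossing number of a graph $G$ on the sphere with $h$ handles. We prove that if $G$ has genus $g\ge1$, then $\Cr_0(G)-\Cr_h(G)\ge c\min\{h^{4/3},\Cr_0(G)/g\}$ for an absolute constant $c>0$ (and that the analogous bound for crosscaps holds with $h^2$). This disproves the conjecture of Archdeacon, Bonnington and \v{S}ir\'a\v{n} that every strictly decreasing sequence ending in $0$ is a crossing sequence, in both its orientable and its nonorientable form.
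\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite. Parallel edges are allowed, while loops occur only in auxiliary graphs. We write $S_h$ for the sphere with $h$ handles and $N_h$ for the sphere with $h$ crosscaps; their {\it Euler genera} are $2h$ and $h$. In a {\it drawing} of a graph on a surface, the vertices are distinct points and the edges are arcs that avoid all vertices other than their ends. Away from their ends, two arcs meet only in finitely many proper crossings, and no crossing lies on three arcs. An {\it embedding} is a drawing without crossings.

Let $\Cr_h(G)$ and $\ncr_h(G)$ be the least number of crossings in a drawing of $G$ on $S_h$ and on $N_h$, respectively. Thus $\Cr_0(G)=\ncr_0(G)$ is the usual crossing number. The {\it genus} of $G$ is the least $g$ with $\Cr_g(G)=0$, and
$$(\Cr_0(G),\Cr_1(G),\ldots,\Cr_g(G))$$
is the {\it orientable crossing sequence} of $G$. The {\it nonorientable genus} and the {\it nonorientable crossing sequence} are defined from $\ncr_h$ in the same way. A new handle or crosscap can always remove one crossing, so both sequences are strictly decreasing. Do they obey any other law?

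\v{S}ir\'a\v{n} \cite{siran} introduced crossing sequences in 1983 and showed that every convex, strictly decreasing sequence ending in $0$ occurs. Archdeacon, Bonnington and \v{S}ir\'a\v{n} \cite{abs} found that convexity is not necessary: the second handle can save almost five times as many crossings as the first. They also proved that every sequence $(a,b,0)$ with $a>b>0$ is a nonorientable crossing sequence. They conjectured that {\em every} strictly decreasing sequence of integers ending in $0$ is both an orientable and a nonorientable crossing sequence (of different graphs). DeVos, Mohar and \v{S}\'amal \cite{dms} supported the conjecture by realizing every $(a,b,0)$ in the orientable case as well. To our knowledge, no restriction other than strict decrease has been known.

We show that both halves of the conjecture are false.

\begin{theorem}\label{th:counter}
There are constants $g_0$ and $C_0$ such that for all $g\ge g_0$ and $a\ge C_0g$, the sequence
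$$(a,\ a-1,\ a-2,\ \ldots,\ a-g+1,\ 0)$$
is neither the orientable nor the nonorientable crossing sequence of any graph.
\end{theorem}

The condition $a\ge C_0g$ is best possible apart from the value of $C_0$, since $g$ disjoint copies of $K_5$ realize the sequence with $a=g$. The condition $g\ge g_0$ cannot be dropped, by \cite{abs} and \cite{dms}.

Theorem~\ref{th:counter} follows from our main result. It says that if a handle saves many crossings on average, then the savings of the first handles grow faster than linearly.

\begin{theorem}\label{th:main}
There is a constant $c>0$ such that the following holds. If $G$ is a non-planar graph of genus $g$ and nonorientable genus $\tilde g$, then for every $h\ge1$
\begin{align*}
\Cr_0(G)-\Cr_h(G)&\ge c\min\left\{h^{4/3},\ \frac{\Cr_0(G)}{g}\right\},\\
\Cr_0(G)-\ncr_h(G)&\ge c\min\left\{h^{2},\ \frac{\Cr_0(G)}{\tilde g}\right\}.
\end{align*}
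\end{theorem}

No assumption is made on the size, degrees or connectivity of $G$. The constants are effective, but we have not tried to optimize them, so short sequences remain open.

\begin{problem}
Is $(a,a-1,a-2,0)$ an orientable crossing sequence for every $a\ge 3$?
\end{problem}

\begin{problem}
Is there a fixed $h$ for which $\Cr_0(G)-\Cr_h(G)$ tends to infinity with $\Cr_0(G)/g$?
\end{problem}

The plan of the proof comes from the quantitative Kuratowski theorem of Czabarka, Helm and T\'oth \cite{cht}, which bounds the crossing number in terms of the number of Kuratowski subgraphs. They look for drawings in which only certain edges are crossed, so that a part attached at two vertices can be replaced by an edge and glued back later. (For planar parts, see also the non-planar core of Chimani and Gutwenger \cite{core}.) They build the rest ear by ear, charge each ear to an obstruction, and obtain a linear number of edge-paths. Their drawing then pays for edge-paths instead of edges.

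We follow these steps, with the crossings of a plane drawing and the handles of an embedding as the obstructions. The difficulty is that our graph may still have arbitrarily many edge-paths, for example in a large uncrossed grid. However, most faces of such a grid are common to the drawing and the embedding. All edges cut by a curve through common faces can be rejoined over a single handle. We therefore count edge-paths in an auxiliary graph in which such curves cost nothing. The comparison of faces is a local form of Tutte's description of the faces of a $3$-connected plane graph \cite{tutte}; related comparisons on surfaces were made by Mohar and Robertson \cite{flex}.

Section~\ref{sec:prelim} contains the definitions, the reduction along cuts of size at most two, and a separator lemma. In Section~\ref{sec:redraw} we show how to trade the crossings in one part of the graph for handles. Section~\ref{sec:structure} locates the faces on which the drawing and the embedding can disagree, and Section~\ref{sec:count} finds a part for which the trade is profitable. Theorems~\ref{th:counter} and~\ref{th:main} are proved in Section~\ref{sec:proof}.

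\section{Preliminaries}\label{sec:prelim}

All constants implied by $O(\cdot)$ are absolute. We use standard facts about surfaces, for which see \cite{mt}. In particular, the Euler genera of disjoint subsurfaces of a surface $\Sigma$ add up to at most the Euler genus of $\Sigma$. An embedding of a connected graph can be made cellular by capping a regular neighborhood of the graph with discs. This does not increase the Euler genus, and an orientable surface stays orientable.

\begin{definition}
Let $a,\gamma$ be positive integers. A \emph{configuration of type $(a,\gamma)$} consists of
\begin{enumerate}[label={\upshape(\arabic*)}]
\item a connected graph $G$,
\item a drawing $\D$ of $G$ on the sphere with exactly $a$ crossings, at most one on each edge,
\item a cellular embedding of $G$ in a surface $\Sigma$ of Euler genus at most $\gamma$.
\end{enumerate}
It is \emph{orientable} if $\Sigma$ is. A \emph{redrawing} is a drawing of $G$ on some surface in which the uncrossed edges of $\D$ are still uncrossed. It \emph{saves $s$ crossings} if it has at most $a-s$ crossings.
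\end{definition}

Unless stated otherwise, the word {\it crossed} refers to $\D$, and the word {\it face} refers to the embedding in $\Sigma$. On each edge we choose a {\it midpoint} that is not a crossing. It divides the edge into two {\it half-edges}. A half-edge is {\it marked} if it contains a crossing, so there are $2a$ marked half-edges.

\begin{definition}
The graph $\Gamma$, embedded in $\Sigma$, has a \emph{node} at each vertex of $G$ and a node inside each face. For each occurrence of a vertex on the boundary walk of a face, a \emph{radial edge} joins the two nodes. For each edge $e$ of $G$, a \emph{dual edge} through the midpoint of $e$ joins the faces on the two sides of $e$. The radial edges form the \emph{radial graph} $R$.
\end{definition}

The graph $R$ divides $\Sigma$ into {\it quadrangles}, one for each edge of $G$. The graph $\Gamma$ divides $\Sigma$ into {\it triangles}, one for each half-edge. Some corners or sides of a quadrangle or triangle may coincide. We identify each half-edge with its triangle.

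\begin{definition}
A cycle of $R$ is \emph{short} if it has length $2$, or if it has length $4$ and is not the boundary of a quadrangle. A configuration is \emph{reduced} if every disc in $\Sigma$ bounded by a short cycle contains a crossed edge.
\end{definition}

The next lemma adapts the gluing argument of \cite{cht}.

\begin{lemma}\label{lm:reduce}
Fix $a,\gamma,s$ and a surface $\Sigma'$. If every reduced configuration of type $(a,\gamma)$ has a redrawing on $\Sigma'$ that saves $s$ crossings, then so does every configuration of type $(a,\gamma)$. The same is true within the class of orientable configurations.
\end{lemma}

\begin{proof}
We use induction on the number of edges. Suppose that a short cycle bounds a disc with no crossed edge, and let $Q$ be the subgraph of $G$ in this closed disc. The cycle passes through one or two vertices of $G$, and only these vertices of $Q$ can be incident with edges outside $Q$.

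Assume first that there are two such vertices $x,y$, and that $Q$ contains an $x$-$y$ path. Since the disc is not a quadrangle, $Q$ has at least two edges. Replace $Q$ by an edge $xy$ that follows this path both in $\D$ and in $\Sigma$, and make the embedding cellular. By induction the new configuration has the required redrawing, and $xy$ is uncrossed in it. As $Q$ embeds in a disc with $x$ and $y$ on the boundary, we can put $Q$ back in a thin neighborhood of $xy$.

Otherwise, each component of $Q$ contains exactly one vertex of the cycle. Delete $Q$ except for these vertices. The graph stays connected, so induction applies again. We put each component of $Q$ back in a small disc at its vertex.
\end{proof}

We also need a known separator bound. The theorem of Lipton and Tarjan \cite{lt} states that from a planar graph with $n$ vertices one can delete $O(n/k)$ vertices so that each remaining component has at most $k^2$ vertices. The passage to surfaces is the planarization theorem of Djidjev and Venkatesan \cite{dv}; we include a short proof of the form that we use.

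\begin{lemma}\label{lm:separator}
Let $H$ be a connected graph with $n$ vertices and maximum degree at most $3$, embedded in a surface $\Sigma$ of Euler genus at most $\gamma$. For every integer $k\ge1$, one can delete $O(n/k+\gamma k)$ edges of $H$ so that each component has at most $k^2$ vertices.
\end{lemma}

\begin{proof}
Take a breadth-first search tree of $H$. Delete the levels in one residue class modulo $k$, chosen so that at most $n/k$ vertices are deleted. The level of an edge is the larger level of its ends. Go through all non-tree edges of $H$ in order of level, and select an edge if the class of its fundamental cycle in $H_1(\Sigma;\mathbb Z_2)$ is not spanned by those selected earlier. At most $\gamma$ edges are selected. For each end of a selected edge, delete the first $k$ vertices of the tree path from this end to the root (the whole path, if it is shorter).

A remaining component $H'$ lies strictly between levels $j-k$ and $j$ for some $j$. Every cycle of $H'$ is homologous to a sum of fundamental cycles of selected edges of level less than $j$, and these fundamental cycles are disjoint from $H'$. Hence the mod $2$ intersection form vanishes on a regular neighborhood of $H'$, so $H'$ is planar.

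We have deleted at most $n/k+2\gamma k$ vertices, and the Lipton--Tarjan theorem deletes $O(n/k)$ more. The edges incident with the deleted vertices form the required set.
\end{proof}

\section{Redrawing a part of the graph}\label{sec:redraw}

Throughout this section we fix a configuration.

\begin{definition}
A face is \emph{intact} if its boundary walk is a cycle of uncrossed edges, and one side of this cycle is empty in $\D$.
\end{definition}

Thus an intact face has a copy among the regions of $\D$. Since $G$ has crossed edges, it is not itself such a cycle. Therefore the copy is unique, and distinct intact faces have distinct copies.

\begin{definition}
Let $W$ be a set of triangles.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $n(W)$ is the number of marked triangles in $W$.
\item $U(W)$ is the interior of the union of the closed triangles of $W$. The set $W$ is \emph{flat} if every compact subsurface of $U(W)$ embeds in the sphere.
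\item $\partial W$ is the subgraph formed by the edges of $\Gamma$ that have a triangle of $W$ on exactly one side. All its degrees are even.
\item A \emph{strand} is either a single edge of $\partial W$, or a path of at least two dual edges of $\partial W$ whose inner nodes are intact faces of degree $2$ in $\partial W$. Strands of the second kind are \emph{long}.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:redraw}
Let $W$ be flat, let $n=n(W)$, and suppose that $\partial W$ is the union of $\tau$ edge-disjoint strands.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{redraw:any} There is a redrawing that saves $n/2$ crossings on a surface of Euler genus at most $2\tau$.
\item\label{redraw:or} If $\Sigma$ is orientable, there is such a redrawing on an orientable surface of genus at most $8\tau+3\sqrt{\tau n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the midpoints as vertices, so that half-edges become edges. Let $B$ be the graph formed by the half-edges outside $W$. At an original vertex that is incident with both $W$ and $B$, the half-edges of $W$ form maximal intervals in the cyclic order given by $\Sigma$. Let $A$ be the graph formed by the half-edges of $W$, with each such vertex split into one {\it split vertex} for each interval. Each interval is bounded by two radial edges of $\partial W$, and each radial edge of $\partial W$ bounds one interval and is a strand. Hence there are no more split vertices than radial strands. The midpoints shared by $A$ and $B$ are those on the dual edges of $\partial W$, and they have degree $1$ in $A$.

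Consider a long strand through the midpoints $m_1,\ldots,m_s$, in this order. Its {\it rail} is its subarc from $m_1$ to $m_s$. The inner nodes have degree $2$ in $\partial W$, so all half-edges of $A$ at $m_1,\ldots,m_s$ leave the rail on one side, and those of $B$ leave on the other. The inner faces of the strand, glued along the edges through $m_2,\ldots,m_{s-1}$, form a disc. Their copies are glued in the same way in $\D$, so we can copy the rail to $\D$, where it again has $A$ on one side and $B$ on the other. Both in $\Sigma$ and in $\D$, the rails are pairwise disjoint and meet $G$ only at their midpoints $m_i$.

Push the split vertices, the shared midpoints and the rails slightly into $U(W)$. This embeds $A$, together with the rails, in $U(W)$. Since $W$ is flat, a regular neighborhood of this graph embeds in a new sphere $S'$. If $\Sigma$ is oriented, we let this embedding preserve the orientation. We keep $B$ and the copied rails on the sphere of $\D$, and erase the half-edges of $W$ there. This removes at least $n/2$ crossings.

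\ref{redraw:any}: We rejoin $A$ and $B$ by {\it gluings}. A gluing removes two open discs that are disjoint from the graph and identifies their boundary circles. For a long strand, we use a thin disc along the empty side of its rail in each sphere, and we identify the two copies of the rail. This rejoins all $s$ edges at once. For a split vertex, or a midpoint on a strand with one edge, we use small discs that have the two vertices to be identified on their boundaries. After at most $\tau$ gluings we erase the rails and have a drawing of $G$ without new crossings. Each gluing raises the total Euler genus by at most $2$.

\ref{redraw:or}: Orient $\Sigma$ and the sphere of $\D$, and direct each rail. A rail is {\it positive} if $A$ leaves it on the same side (left or right) in $\Sigma$ and in $\D$, and {\it negative} otherwise. The gluing along a positive rail respects the orientations, and a gluing that identifies two vertices can always be chosen to respect them. We have to deal with the negative rails.

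Let $M_+$ and $M_-$ be the sets of midpoints on positive and negative rails, and let $q$ be the maximum number of disjoint $M_+$-$M_-$ paths in $A$. By Menger's theorem, $A$ is the union of edge-disjoint subgraphs $A_+\supseteq M_+$ and $A_-\supseteq M_-$ with $q$ common vertices. Put $A_+$ and the positive rails on one copy of $S'$, and put $A_-$ and the negative rails on a mirror image of $S'$. Now all gluings along rails respect the orientations, and $q$ further gluings identify the common vertices. We obtain the redrawing on an orientable surface of genus at most $\tau+q$.

It remains to bound $q$. Take $q$ disjoint paths, and discard the at most $\tau$ of them that contain a split vertex. The others are disjoint paths in the subdivided graph $G$, and they meet the rails only at their ends. Let $q_{ij}$ of them join the positive rail $i$ to the negative rail $j$. The pairs with $q_{ij}>0$ are the edges of a simple graph on $S'$ whose vertices are the contracted rails. So there are at most $3\tau$ such pairs.

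Take three paths between the rails $i$ and $j$, and contract these two rails. On $S'$ the paths do not cross, so their clockwise cyclic orders at the two ends are opposite. In $\D$ the order at $i$ is unchanged and the order at $j$ is reversed, so the two orders agree. Therefore two of the three paths cross in $\D$: otherwise, shortcutting self-crossings would give three internally disjoint arcs on the sphere with the same cyclic order at both ends.

We finish with the count familiar from the crossing number of $K_{3,m}$ (see \cite{woodall}). Among the $q_{ij}$ paths, the non-crossing pairs form a triangle-free graph. By Mantel's theorem, at least $\binom{q_{ij}}2-q_{ij}^2/4=q_{ij}(q_{ij}-2)/4$ pairs cross. At most $n/2$ crossings have both their half-edges in $W$, so
$$\sum_{q_{ij}\ge2}(q_{ij}-2)^2\le 2n.$$
By the Cauchy--Schwarz inequality, $q\le\tau+\sum q_{ij}\le 7\tau+\sqrt{6\tau n}$, and the bound follows.
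\end{proof}

\section{Structure in reduced configurations}\label{sec:structure}

In this section and the next we fix a reduced configuration of type $(a,\gamma)$. The number of faces that are not intact may be large, but we will confine them to $O(a+\gamma)$ places.

\begin{lemma}\label{lm:intact}
Let $F$ be a face. Suppose that no face that shares a vertex with $F$, including $F$ itself, lies on a short cycle or has a crossed edge on its boundary. Then $F$ is intact.
\end{lemma}

\begin{proof}
A repeated vertex on the boundary walk of a face gives a cycle of length $2$ in $R$. Hence all faces in the hypothesis are bounded by cycles of uncrossed edges. Let $C$ be the boundary of $F$. Consider the half-edges that are incident with vertices of $C$ but are not on $C$. List them as $f_1,\ldots,f_m$, in the cyclic order in which they are met when we go around $C$ just outside $F$ in $\Sigma$. We show that they all lie on the same side of $C$ in $\D$.

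Two consecutive half-edges $f_i,f_{i+1}$ lie on a face $F'\ne F$ whose boundary cycle $C'$ runs along $f_i$, then along a subpath $Z$ of $C$ (possibly a single vertex), and then along $f_{i+1}$. We claim that $C'$ meets $C$ only in $Z$. Suppose that $y\notin Z$ is a common vertex, and let $x$ be the end of $Z$ at $f_i$. The cycle $FxF'y$ of $R$ is not short, so it bounds a quadrangle. Thus $C$ and $C'$ have a common edge $xy$. But the only edge of $C'$ at $x$ that can lie on $C$ is the first edge of $Z$. This gives $y\in Z$, a contradiction.

The rest of $C'$ is therefore an uncrossed curve that starts with $f_i$, ends with $f_{i+1}$, and is internally disjoint from $C$. So $f_i$ and $f_{i+1}$ lie on the same side of $C$ in $\D$. Since $G$ is connected and $C$ is uncrossed, the other side of $C$ is empty.
\end{proof}

Let $\mathcal C$ be a maximal family of pairwise disjoint short cycles. Cutting $\Sigma$ along $\mathcal C$ gives compact surfaces, which we call {\it pieces}.

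\begin{definition}
A piece is \emph{plain} if it is an annulus with no crossed edge. A cycle of $\mathcal C$ is \emph{main} if it is one-sided or borders a piece that is not plain. A \emph{sleeve} is a component of the complement of the main cycles in $\Sigma$ that contains a cycle of $\mathcal C$. A node of $\Gamma$ is a \emph{root} if it lies on a main cycle, or if it is a face with a crossed edge on its boundary.
\end{definition}

\begin{lemma}\label{lm:roots}
The following hold.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{roots:count} There are at most $36a+20\gamma$ roots.
\item\label{roots:sleeve} A sleeve contains no crossed edge and no root, and its frontier consists of at most two main cycles.
\item\label{roots:near} A face whose node is outside the sleeves is either intact, or at distance at most $4$ in $R$ from a root.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{roots:count}: At most $4a$ faces have a crossed edge on their boundary, so it suffices to show that there are at most $8a+5\gamma$ main cycles. We may assume $\mathcal C\ne\emptyset$. Suppose that the piece $P$ has $b_P\ge1$ boundary circles, Euler genus $\gamma_P$, and $n_P$ crossed edges. Put $w_P=b_P+\gamma_P+n_P-2$. Cutting along closed curves preserves the Euler characteristic, so $\sum_P w_P\le 2a+\gamma$. Also, $\sum_P\gamma_P\le\gamma$ and $\sum_P n_P=2a$.

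If $w_P<0$, then $P$ is a disc with no crossed edge. Its boundary cannot come from a two-sided cycle, as the configuration is reduced. It cannot come from a one-sided cycle either, as then $P$ would be the only piece. Hence $w_P\ge0$. If $w_P\ge1$, then $b_P\le w_P+2\le3w_P$. If $w_P=0$ and $P$ is not plain, then $b_P=1=\gamma_P+n_P$. The pieces that are not plain therefore have at most $4(2a+\gamma)$ boundary circles in total. Finally, at most $\gamma$ cycles of $\mathcal C$ are one-sided.

\ref{roots:sleeve}: A cycle of $\mathcal C$ that is not main is two-sided and borders only plain pieces. So a sleeve is a chain of plain annuli. The chain does not close up, because $\Sigma$ contains crossed edges. If a sleeve contains the node of a face, then it contains the quadrangles of all edges of that face. Hence it contains no root.

\ref{roots:near}: Suppose that the face is not intact. By Lemma~\ref{lm:intact}, it is within distance $2$ of a root or of a short cycle. Every short cycle meets a cycle of $\mathcal C$, so the face is within distance $4$ of a root or of a cycle of $\mathcal C$. If this cycle is not main, then it lies in a sleeve, and a path to it passes through a node of a main cycle.
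\end{proof}

We say that an edge of $\Gamma$ lies in a sleeve if its interior does. Sleeves are open, and main cycles are cycles of $\Gamma$. Thus an edge with an end in a sleeve lies in that sleeve, and each end of an edge in a sleeve is either in the sleeve or a root.

\begin{lemma}\label{lm:forest}
The graph $\Gamma$ has a spanning forest $\Phi$ with exactly one root in each component, such that the path in $\Phi$ from a node to its root (its \emph{root path}) has the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{forest:out} The root path of a node outside the sleeves has no edge in a sleeve. It consists of at most five radial edges and at most one path of dual edges, whose inner nodes are intact faces.
\item\label{forest:in} All edges of the root path of a node in a sleeve lie in that sleeve.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the roots and attach the other nodes one at a time, in four rounds. Note that a path starting outside the sleeves meets a root before it can enter a sleeve.

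First, attach the nodes outside the sleeves that are within distance $4$ of a root in $R$, by breadth-first search in $R$. Second, attach the remaining faces outside the sleeves by dual edges. This is possible because the dual edges connect all faces, and some face is a root. The faces of this round are intact by Lemma~\ref{lm:roots}~\ref{roots:near}. Third, attach each remaining vertex outside the sleeves to an incident face by a radial edge. Each edge used so far has an end that is neither a root nor in a sleeve, so \ref{forest:out} holds.

Finally, attach the nodes in the sleeves by arbitrary edges of $\Gamma$. Each of them is attached to a node of the same sleeve or to a root, which gives \ref{forest:in}.
\end{proof}

\section{Counting edge-paths and strands}\label{sec:count}

The goal of this section is to find a set to which Lemma~\ref{lm:redraw} can be applied with profit.

\begin{lemma}\label{lm:part}
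Let $k$ be a positive integer with $a\ge4\gamma k^2$. Then there is a flat set $W$ of triangles such that $k^2\le n(W)<2k^2$, and $\partial W$ is the union of $O(k)$ edge-disjoint strands.
\end{lemma}

We derive it from Lemmas~\ref{lm:ears} and~\ref{lm:strands}. Fix the forest $\Phi$ of Lemma~\ref{lm:forest}. Let $T$ be the graph whose vertices are the triangles, in which each edge of $\Gamma$ outside $\Phi$ joins the triangles on its two sides. Then $T$ is embedded in $\Sigma$ and has maximum degree at most $3$. It is connected, since a forest does not separate a surface. For a set $W$ of triangles, let $t(W)$ be the number of edges of $T$ with exactly one end in $W$. Equivalently, $t(W)$ is the number of edges of $\partial W$ outside $\Phi$.

\begin{lemma}\label{lm:ears}
If $a\ge4\gamma k^2$, then one can delete $O(a/k)$ edges of $T$ so that each component contains at most $k^2$ marked triangles.
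\end{lemma}

\begin{proof}
Let $r$ be the number of roots, so that $\Phi$ has $|V(\Gamma)|-r$ edges. By Euler's formula and Lemma~\ref{lm:roots}~\ref{roots:count}, the cycle space of $T$ has dimension
$$|E(T)|-|V(T)|+1=r-\chi(\Sigma)+1\le r+\gamma=O(a).$$

We now count ear by ear, as in \cite{cht}. The {\it edge-paths} of a subgraph of $T$ are the paths, possibly closed, into which it is divided by the marked vertices and the vertices of degree other than $2$. Start with a minimal subtree $K$ of $T$ containing the $2a$ marked vertices. It has at most $4a$ edge-paths. As long as $T$ has a cycle that is not contained in $K$, we can add an ear to $K$. This is either a path, possibly closed, that has only its ends in $K$, or a cycle disjoint from $K$ together with a path joining it to $K$. An ear adds at most $3$ edge-paths, and it raises the dimension of the cycle space of $K$ by one. So the process stops with $O(a)$ edge-paths, and the rest of $T$ consists of unmarked trees, each attached to $K$ by one edge.

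Replace each edge-path of $K$ by a single edge and apply Lemma~\ref{lm:separator}. It gives a set of $O(a/k+\gamma k)=O(a/k)$ edge-paths. Deleting one edge of each from $T$ proves the lemma.
\end{proof}

\begin{lemma}\label{lm:strands}
Every set $W$ of triangles has a subset $W'$ with $n(W')=n(W)$ such that $\partial W'$ is the union of at most $65\,t(W)$ edge-disjoint strands.
\end{lemma}

\begin{proof}
Let $X$ be the set of edges of $\partial W$ outside $\Phi$, and let $t=|X|=t(W)$. We claim that every other edge $f$ of $\partial W$ lies on the root path of an end of an edge of $X$. Let $L$ be the component of $\Phi-f$ that has no root. All degrees of $\partial W$ are even, so an even number of its edges have exactly one end in $L$. One of them is $f$, and the others are not in $\Phi$. Hence some edge of $X$ has an end in $L$, which proves the claim.

Call a sleeve {\it divided} if it contains both a triangle of $W$ and a triangle outside $W$. A divided sleeve contains an edge of $\partial W$. By the claim and Lemma~\ref{lm:forest}, it also contains an edge of $X$. So at most $t$ sleeves are divided. Let $W'$ be obtained from $W$ by removing the triangles in the divided sleeves. These triangles are unmarked, so $n(W')=n(W)$.

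No edge of $\partial W'$ lies in a sleeve. Each edge of $\partial W'$ is either on the frontier of a divided sleeve or in $\partial W$. It follows that $\partial W'\subseteq Y_0\cup Y_1$, where $Y_0$ and $Y_1$ are defined from the at most $2t$ root paths of those ends of edges of $X$ that are outside the sleeves:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $Y_0$ consists of $X$, the radial edges of these root paths, and the edges on the frontiers of the divided sleeves. It has at most $t+10t+8t=19t$ edges.
\item $Y_1$ consists of the dual edges of these root paths. It is a forest, and it is the union of at most $2t$ paths whose inner nodes are intact faces.
\end{enumerate}

Divide $Y_1$ at the ends of the paths in (2), at its nodes of degree at least $3$, and at the ends of the edges of $Y_0$. There are at most $4t+4t+38t=46t$ such nodes, so the forest $Y_1$ falls into at most $46t$ paths. Their inner nodes are intact faces of degree $2$ in $Y_0\cup Y_1$. Since all degrees of $\partial W'$ are even, each of these paths either has no edge in $\partial W'$ or is a strand of $\partial W'$. We take the remaining at most $19t$ edges of $\partial W'$ as strands by themselves.
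\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:part}]
Take the components given by Lemma~\ref{lm:ears}. Collect them greedily into disjoint sets $W_1,\ldots,W_p$ of triangles with $k^2\le n(W_i)<2k^2$, until fewer than $k^2$ marked triangles are left. Then
$$p\ge\frac{2a-k^2}{2k^2}\qquad\text{and}\qquad\sum_{i=1}^p t(W_i)=O(a/k).$$
The open sets $U(W_i)$ are disjoint, so at most $\gamma\le a/(4k^2)$ of the $W_i$ are not flat. As $a/k^2\ge4$, at least $a/(2k^2)$ of them are flat. Hence some flat $W_i$ has $t(W_i)=O(k)$. A subset of a flat set is flat, so Lemma~\ref{lm:strands} applied to $W_i$ gives the required set.
\end{proof}

\section{Proofs of the main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
A drawing on a surface of Euler genus less than $h$ gives a drawing on $N_h$, by adding crosscaps away from the graph. Similarly, a drawing on an orientable surface of genus at most $h$ gives one on $S_h$. We apply Lemma~\ref{lm:redraw} to the set from Lemma~\ref{lm:part}, for which $\tau=O(k)$ and $k^2\le n<2k^2$. This gives an absolute constant $C$ such that the following hold for every positive integer $k$ and every reduced configuration of type $(a,\gamma)$ with $a\ge4\gamma k^2$.
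\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{final:non} If $h\ge Ck$, there is a redrawing on $N_h$ that saves $k^2/2$ crossings.
\item\label{final:or} If $h\ge Ck^{3/2}$ and the configuration is orientable, there is a redrawing on $S_h$ that saves $k^2/2$ crossings.
\end{enumerate}
By Lemma~\ref{lm:reduce}, both statements also hold for configurations that are not reduced.

Now let $G$ be a non-planar graph with $a=\Cr_0(G)$, embedded in $S_g$. If $G$ is disconnected, some face is incident with two components, and we join them by an edge in this face. Repeating this makes $G$ connected. The new edges are bridges, so $\Cr_0$ does not change, while $\Cr_h$ does not decrease. We may therefore assume that $G$ is connected. Take an optimal drawing on the sphere, subdivide the edges so that each is crossed at most once, and make the embedding cellular. We obtain an orientable configuration of type $(a,2g)$. Put
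$$x=\min\left\{\Big(\frac hC\Big)^{2/3},\ \sqrt{\frac{a}{8g}}\right\}\qquad\text{and}\qquad k=\lfloor x\rfloor .$$
If $k\ge1$, then $k\ge x/2$, and \ref{final:or} gives $a-\Cr_h(G)\ge k^2/2\ge x^2/8$. If $k=0$, then $a-\Cr_h(G)\ge1>x^2/8$, because one handle removes one crossing. In both cases
$$\Cr_0(G)-\Cr_h(G)\ge\frac18\min\left\{\Big(\frac hC\Big)^{4/3},\ \frac{a}{8g}\right\}.$$

Starting from an embedding in $N_{\tilde g}$, the same argument gives a configuration of type $(a,\tilde g)$. Using \ref{final:non} with $x=\min\{h/C,\sqrt{a/(4\tilde g)}\}$, we get
$$\Cr_0(G)-\ncr_h(G)\ge\frac18\min\left\{\Big(\frac hC\Big)^{2},\ \frac{a}{4\tilde g}\right\}.$$
Both inequalities of the theorem follow with a suitable $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $c$ be the constant of Theorem~\ref{th:main}, and fix a positive integer $h$ with $ch^{4/3}>h$. Let $g_0=h+1$ and $C_0=1+h/c$. Suppose that $g\ge g_0$, that $a\ge C_0g$, and that $(a,a-1,\ldots,a-g+1,0)$ is the orientable or the nonorientable crossing sequence of a graph $G$. Then the corresponding genus of $G$ is $g$. Since $h\le g-1$, the term of index $h$ is $a-h$. In either case Theorem~\ref{th:main} yields
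$$h=a-(a-h)\ge c\min\{h^{4/3},a/g\}>h,$$
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abs} D. Archdeacon, C.P. Bonnington, J. \v{S}ir\'a\v{n},
\newblock Trading crossings for handles and crosscaps,
\newblock Journal of Graph Theory 38 (2001), 230--243.

\bibitem{core} M. Chimani, C. Gutwenger,
\newblock Non-planar core reduction of graphs,
\newblock Discrete Mathematics 309 (2009), 1838--1855.

\bibitem{cht} \'E. Czabarka, A. Helm, G. T\'oth,
\newblock A quantitative Kuratowski theorem,
\newblock \href{https://arxiv.org/abs/2611.19641}{arXiv:2611.19641} (2026).

\bibitem{dms} M. DeVos, B. Mohar, R. \v{S}\'amal,
\newblock Unexpected behaviour of crossing sequences,
\newblock Journal of Combinatorial Theory, Series B 101 (2011), 448--463.

\bibitem{dv} H.N. Djidjev, S.M. Venkatesan,
\newblock Planarization of graphs embedded on surfaces,
\newblock in: Graph-Theoretic Concepts in Computer Science (WG 1995), Lecture Notes in Computer Science 1017, Springer, 1995, 62--72.

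\bibitem{lt} R.J. Lipton, R.E. Tarjan,
\newblock Applications of a planar separator theorem,
\newblock SIAM Journal on Computing 9 (1980), 615--627.

\bibitem{flex} B. Mohar, N. Robertson,
\newblock Flexibility of polyhedral embeddings of graphs in surfaces,
\newblock Journal of Combinatorial Theory, Series B 83 (2001), 38--57.

\bibitem{mt} B. Mohar, C. Thomassen,
\newblock Graphs on Surfaces,
\newblock Johns Hopkins University Press, Baltimore, 2001.

\bibitem{siran} J. \v{S}ir\'a\v{n},
\newblock The crossing function of a graph,
\newblock Abh. Math. Sem. Univ. Hamburg 53 (1983), 131--133.

\bibitem{tutte} W.T. Tutte,
\newblock How to draw a graph,
\newblock Proceedings of the London Mathematical Society 13 (1963), 743--767.

\bibitem{woodall} D.R. Woodall,
\newblock Cyclic-order graphs and Zarankiewicz's crossing-number conjecture,
\newblock Journal of Graph Theory 17 (1993), 657--671.

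\end{thebibliography}
\end{document}
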